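\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Qcm}{\mathbb Q^{\mathrm{cm}}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\covol}{covol}

\begin{document}
\title[$*$-regular closures of group algebras]{The $*$-regular closure of a group algebra need not be unit-regular}
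\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely generated sofic group $G$ such that the $*$-regular closure of $\Q[G]$ in the algebra of affiliated operators is not unit-regular. This gives a negative answer to a question of Ara and Goodearl. The closure even has a directly infinite factor ring, and the same group works over every totally real or CM coefficient field. In particular, a stably finite $*$-regular ring with a faithful rank function need not be unit-regular.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$*$-regular ring} is a von Neumann regular ring with an involution such that $a^*a=0$ implies $a=0$. A ring is \emph{unit-regular} if each element $a$ satisfies $aua=a$ for some unit $u$. Handelman asked whether the first property implies the second \cite[Problem 48]{Good}. Among the most studied $*$-regular rings are those attached to a countable group $G$. Recall that the algebra $\cU(G)$ of operators affiliated with the von Neumann algebra of $G$ is $*$-regular and unit-regular \cite{Ber}. If $K\subseteq\CC$ is a subfield closed under conjugation, there is a smallest $*$-regular subring $\cR_{K[G]}$ of $\cU(G)$ containing $K[G]$, the \emph{$*$-regular closure} \cite{LS,AG}. It is a basic tool in the work on the Atiyah and L\"uck approximation conjectures, see \cite{Jai}.

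Ara and Goodearl \cite{AG} raised the question of whether $\cR_{K[G]}$ is unit-regular, that is, whether its finitely generated projective modules cancel from direct sums. The answer is positive if $K$ is uncountable, by a theorem of Goodearl and Menal \cite[Theorem 5.2]{GM}. It is also positive if $G$ satisfies the strong Atiyah conjecture and its finite subgroups have bounded order, since the closure is then semisimple, see \cite{LS,Jai}. Over countable fields, Chuang and Lee \cite{CL} found a regular subdirect product of matrix algebras which is not unit-regular, and further examples appear in \cite{AG}. These constructions do not respect an involution, and they rely on the freedom to choose the matrices involved.

We show here that the answer is negative. Let $\Qcm\subseteq\CC$ be the compositum of all CM fields. It contains all totally real and all cyclotomic fields. Our main result, Theorem \ref{thm:main}, provides a $2$-generated group $\Gamma$ such that, for
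$$G=(\Z/2)^{21}\wr\Gamma$$
and every subfield $K\subseteq\Qcm$, the ring $\cR_{K[G]}$ has a factor ring with a one-sided unit that is not a unit. So Handelman's question has a negative answer even for stably finite rings with a faithful rank function.

In Section \ref{sec:systems} we express the action of an element of a $*$-regular closure by a finite system of linear equations. In Section \ref{sec:ring} we use Cohn's theory of free algebras to build a $*$-regular ring of operators containing a surjection which is not injective. This ring has no rank function, but Section \ref{sec:schreier} shows that any finite part of its action can be reproduced by finitely supported functions on an infinite Schreier graph of a free group. Section \ref{sec:groups} uses Dehn fillings of virtually special groups to make the cycles of such a graph generate a finite group. In Section \ref{sec:closure} we repeat this for all the systems in turn and obtain $\Gamma$ as a direct limit.

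\section{$*$-regular rings and linear systems}\label{sec:systems}

Each element $a$ of a $*$-regular ring has a unique \emph{relative inverse} $a^\dagger$. It is characterized by $aa^\dagger a=a$, $a^\dagger aa^\dagger=a^\dagger$ and the self-adjointness of $aa^\dagger$ and $a^\dagger a$. We have $(a^\dagger)^*=(a^*)^\dagger$.

By an \emph{inner product space} over an ordered field we mean a vector space with a positive definite symmetric bilinear form. If $R$ is a regular ring of adjointable operators on such a space, and $R$ is closed under adjoints, then all the rings $M_n(R)$ are $*$-regular.

\begin{definition}
Fix a set of symbols with an involution. A \emph{term} is an expression built from the symbols by sums, products, $*$ and $\dagger$. An \emph{interpretation} is a $*$-preserving map from the symbols to a $*$-regular ring. It assigns a value to each term. A \emph{linear system} is a finite set of equations between unknowns, each of the form $v''=v+v'$ or $v'=av$, where $a$ is a symbol.
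\end{definition}

The $*$-regular closure of a $*$-subring consists of the values of the terms in its generators. Scalars will be included among the symbols.

\begin{lemma}\label{lem:system}
For each term $w$ there is a linear system with two distinguished unknowns $v,v'$ and the following property. For every interpretation in a $*$-regular ring $R$ and every left $R$-module $M$, two elements $v,v'\in M$ extend to a solution in $M$ if and only if $v'=wv$.
\end{lemma}

\begin{proof}
We argue by induction on $w$, after moving all adjoints onto the symbols. Sums and products only require new unknowns. For relative inverses, we claim that $v'=a^\dagger v$ if and only if
$$a^*av'=a^*v\quad\text{and}\quad v'=a^*u\ \text{ for some }u\in M.$$
If $v'=a^\dagger v$, take $u=(a^\dagger)^*v'$. Conversely, multiplying the first equation by $a^\dagger(a^\dagger)^*$ gives $a^\dagger av'=a^\dagger v$, and $a^\dagger aa^*=a^*$ gives $a^\dagger av'=v'$.
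\end{proof}

\section{The ring $R$}\label{sec:ring}

In this section $k$ is a countable ordered field and $A=k\langle x,y\rangle$, with the $k$-linear involution $x^*=y$. Modules are left modules. A matrix $\sigma\in M_n(A)$ acts on the columns $X^n$ over any module $X$, and we refer to this as its action on $X$.

Recall that $\sigma$ is \emph{full} if it is not a product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix. A full matrix is an \emph{atom} if it is not invertible and is not a product of two non-invertible square matrices. For full $\sigma$ put $T_\sigma=A^n/A^n\sigma$. These are the \emph{torsion modules}. We need the following facts from \cite[Chapters 3, 5 and 7]{Cohn}. For (C3) see also \cite{DM}.

\begin{enumerate}
\item[(C1)] The universal localization of $A$ at the full matrices is a division ring $\mathcal D$ containing $A$.
\item[(C2)] The torsion modules are closed under kernels, cokernels and extensions, and $T_\sigma$ is a simple object of their category if and only if $\sigma$ is an atom. A non-invertible full matrix is a product of atoms. Every torsion module is isomorphic to some $T_\tau$ with $\tau=\tau_0+\tau_1x+\tau_2y$ and $\tau_i\in M_n(k)$.
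\item[(C3)] Every full matrix is invertible on some nonzero finite-dimensional module.
\end{enumerate}

The kernel and cokernel of $\sigma$ on $X$ are $\Hom(T_\sigma,X)$ and $\Ext^1(T_\sigma,X)$, so they depend only on $T_\sigma$. The module $T_{\sigma^*}$ also depends only on $T_\sigma$, being $\Ext^1(T_\sigma,A)$ twisted by the involution. For $v\in X^n$, let $X[\sigma,v]$ be obtained from $X$ by adjoining a column $u$ with the relation $\sigma u=v$. It is an extension of $T_\sigma$ by $X$, which splits if and only if $v\in\sigma X^n$.

\begin{definition}
For a finite-dimensional subspace $D$ of a module $X$, put $D^+=D+xD+yD$. We say that $D$ \emph{presents} $X$ if every linear map $f$ from $D^+$ to a module, such that $f(xd)=xf(d)$ and $f(yd)=yf(d)$ for $d\in D$, extends uniquely to a homomorphism on $X$.
\end{definition}

If $X$ is finitely presented, it is presented by the span of the monomials of degree at most $m$ in its generators, for all large $m$.

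\begin{lemma}\label{lem:residual}
Suppose that $D$ presents $X$, and that finitely many atoms are injective on $X$. Then there is a finite-dimensional module $P$ on which all these atoms are invertible, with a homomorphism $X\to P$ that is injective on $D^+$.
\end{lemma}

\begin{proof}
Call a finite-dimensional module $P$ an \emph{envelope} if it contains $D^+$ as a subspace and $x,y$ act on $D$ as they do in $X$. Envelopes exist. The envelope structures on a fixed vector space form an affine space, on which invertibility of a matrix is a Zariski open condition. Passing to direct powers makes the dimensions of several envelopes equal. Hence it is enough to treat one atom, which we may take to be $\tau=\tau_0+\tau_1x+\tau_2y$ as in (C2). Write $x_1=x$ and $x_2=y$.

Choose an envelope $P$ for which the kernel of $\tau$ has minimal dimension, and suppose that this kernel is nonzero. Take a nonzero column $\kappa\in P^n$ with $\tau\kappa=0$. Take also a nonzero row $\kappa'$ of linear functionals on $P$ with $\kappa'\tau=0$.

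We claim that $c:=\tau_i\ell(\kappa)\in k^n$ lies outside $\tau A^n$, for some $i\in\{1,2\}$ and some functional $\ell$ on $P$ vanishing on $D$. Let $\widehat P$ be the module generated by the vector space $P$, subject only to the action of $x,y$ on $D$. It is the direct sum of $X$ and a free module, so $\tau$ is injective on it. Let $j\colon P\to\widehat P$ be the canonical linear map and $\pi\colon\widehat P\to P$ the canonical homomorphism. The maps $x_ij-jx_i$ vanish on $D$ and take values in $\ker\pi$. Therefore
$$\tau j(\kappa)=\sum_{i,s}\tau_i\ell_s(\kappa)\,w_{is},$$
where the functionals $\ell_s$ vanish on $D$ and $w_{is}\in\ker\pi$. If we had $\tau_i\ell_s(\kappa)=\tau q_{is}$ with $q_{is}\in A^n$ for all $i,s$, then $j(\kappa)-\sum q_{is}w_{is}$ would be killed by $\tau$ and would map to $\kappa\neq0$. This proves the claim. The same argument, for the right module dual to $P$ and with $X=0$, gives $p\in P$ and $i'\in\{1,2\}$ such that the row $r:=\kappa'(p)\tau_{i'}$ lies outside $A^n\tau$.

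The matrix $\left(\begin{smallmatrix}\tau&c\\ r&0\end{smallmatrix}\right)$ is full. Otherwise $\tau=\alpha\beta$ with $\alpha,\beta\in M_n(A)$, $c\in\alpha A^n$ and $r\in A^n\beta$. One of $\alpha,\beta$ is invertible, and this contradicts the choice of $r$ or of $c$. By (C1) and (C3), there is a nonzero finite-dimensional module $P'$ on which both this matrix and $\tau$ are invertible. So there are $e\in P'$ and a functional $e'$ on $P'$ with $e'(r\tau^{-1}c\,e)\neq0$.

Let $t\in k$. Modify the action on $P\oplus P'$ by adding $\ell(\cdot)e\colon P\to P'$ to $x_i$, and $t\,e'(\cdot)p\colon P'\to P$ to $x_{i'}$. The result is an envelope. The Schur complement of $\tau|_{P'}$ is $\tau|_P-t\Xi$, where $\Xi$ does not depend on $t$ and
$$\kappa'\Xi\kappa=e'(r\tau^{-1}c\,e)\ne0.$$
For all but finitely many $t$, it therefore has larger rank than $\tau|_P$. This contradicts minimality.
\end{proof}

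Let $b$ be the canonical generator of $T_x=A/Ax$. The words not ending in $x$ form a basis of $T_x$. Hence $x$ has kernel $kb$ on $T_x$, while $y$ is injective. In particular $T_x\not\cong T_y$.

\begin{definition}
A \emph{stage} is a triple $(X,D,h)$ such that:
\begin{enumerate}
\item $X$ is a torsion module containing $T_x$ as its only simple torsion submodule;
\item $b\in D$ and $D$ presents $X$;
\item $h$ is an inner product on $D^+$ with $h(xd,d')=h(d,yd')$ for $d,d'\in D$.
\end{enumerate}
A stage $(X',D',h')$ \emph{extends} it if $X\subseteq X'$, $D\subseteq D'$ and $h'|_{D^+}=h$.
\end{definition}

One stage is $(T_x,kb,h)$, with $b,yb$ orthonormal. By (1), an atom $\sigma$ is injective on $X$ unless $T_\sigma\cong T_x$, and $x$ has kernel $kb$. Condition (1) passes to $X[\sigma,v]$ if $\sigma$ is an atom and $v\notin\sigma X^n$. Indeed, a simple torsion submodule not contained in $X$ would split the extension.

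\begin{lemma}\label{lem:other}
Let $(X,D,h)$ be a stage. Suppose that $X'=X$, or that $X'=X[\sigma,v]$, where $\sigma$ is an atom, $T_\sigma\not\cong T_x,T_y$ and $v\notin\sigma X^n$. Then the stage has an extension $(X',D',h')$ in which $D'$ contains any prescribed finite set.
\end{lemma}

\begin{proof}
Put $\sigma=1$ in the first case. Choose $D'$ presenting $X'$ and containing $D$ and the prescribed set. By Lemma \ref{lem:residual}, there is a homomorphism $X'\to P$, injective on $D'^+$, where $P$ is finite-dimensional and $\sigma,\sigma^*$ are invertible on $P$. Make the dual space $P^\vee$ a module by means of the involution. On $P\oplus P^\vee$ the matrix $\sigma$ is invertible, and the hyperbolic form $h_1$ makes $y$ adjoint to $x$. Denote these two operators by $x_1,y_1$. We identify $D^+$ with its image in $P$, so that $h_1$ vanishes on $D^+$.

Extend $h$ to an inner product $h_0$ on the space $P\oplus P^\vee$, and let $\pi$ be the $h_0$-orthogonal projection onto $D$. Put
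$$x_0=x\pi+(y\pi)^*(1-\pi),\qquad y_0=x_0^*,$$
with adjoints taken for $h_0$. By (3), $x_0$ and $y_0$ agree with $x$ and $y$ on $D$. Regarding forms as symmetric matrices, define
$$h_t=h_0+th_1,\quad x_t=h_t^{-1}(h_0x_0+th_1x_1),\quad y_t=h_t^{-1}(h_0y_0+th_1y_1).$$
Then $y_t$ is the $h_t$-adjoint of $x_t$, and these operators still agree with $x,y$ on $D$. They define a module $P_t$ and a homomorphism $X\to P_t$. They are rational in $t$, with values $x_1,y_1$ at $t=\infty$. So, for all but finitely many $t$, the matrix $\sigma$ is invertible on $P_t$ and the resulting extension $X'\to P_t$ is injective on $D'^+$.

Choose such a $t>0$ so small that $h_t$ is positive definite, and let $h'$ be the pullback of $h_t$ to $D'^+$. It extends $h$ because $h_1$ vanishes on $D^+$.
\end{proof}

\begin{lemma}\label{lem:xy}
Let $(X,D,h)$ be a stage, $a\in\{x,y\}$ and $v\in D\setminus aX$. If $a=y$, assume that $h(v,b)=0$. Then the stage has an extension with underlying module $X[a,v]$.
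\end{lemma}

\begin{proof}
Let $u$ be the new generator, and put $u'=a^*u$ and $D'=D\oplus ku$. Then $D'$ presents $X[a,v]$, and $D'^+=D^+\oplus ku\oplus ku'$. Condition (3) for $h'$ amounts to
$$h'(u,a^*d)=h(v,d),\qquad h'(u',d)=h'(u,ad),\qquad h'(u,u')=h'(u,v)\qquad(d\in D).$$
The first equation is consistent, since $v$ is orthogonal to $\ker a^*$. We use it to choose $h'(u,\cdot)$ on $D^+$, and then we use the second to choose $h'(u',\cdot)$ on $D^+$. The third determines $h'(u,u')$. The values $h'(u,u)$ and $h'(u',u')$ are unconstrained, and taking them large makes $h'$ positive definite.
\end{proof}

\begin{theorem}\label{thm:ring}
There are an inner product space $E$ over $k$ and a $*$-regular $k$-algebra $R$ of adjointable operators on $E$, containing an operator $x$ which is surjective but not injective.
\end{theorem}

\begin{proof}
Since $k$ is countable, we can apply Lemmas \ref{lem:other} and \ref{lem:xy} in a sequence which treats every vector and every relevant pair $(\sigma,v)$. The union of the stages is a module $E$ with an inner product for which $y=x^*$. On $E$, the operator $x$ is surjective with kernel $kb$, and $y$ is injective with image $b^\perp$. Every atom $\sigma$ with $T_\sigma\not\cong T_x,T_y$ is bijective.

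Thus every atom acts as a Fredholm operator, and $\operatorname{ind}\sigma^*=-\operatorname{ind}\sigma$. By (C2), the same holds for every full matrix $\sigma$. Positivity gives
$$\ker\sigma^*\cap\sigma E^n=0=\ker\sigma\cap\sigma^*E^n.$$
So $\dim\ker\sigma^*\le\operatorname{codim}\sigma E^n$ and $\dim\ker\sigma\le\operatorname{codim}\sigma^*E^n$. As the two indices add up to zero, both are equalities. We obtain orthogonal decompositions
$$E^n=\ker\sigma^*\oplus\sigma E^n=\ker\sigma\oplus\sigma^*E^n.$$
Extend the inverse of $\sigma\colon\sigma^*E^n\to\sigma E^n$ by zero on $\ker\sigma^*$. This operator is adjointable, its adjoint being the corresponding operator for $\sigma^*$.

Let $\mathcal B$ be the algebra of adjointable operators on $E$, and $\mathcal F$ the ideal of those of finite rank. We have shown that all full matrices become invertible over $\mathcal B/\mathcal F$, so (C1) gives a homomorphism $\mathcal D\to\mathcal B/\mathcal F$. Its image is the division ring generated by the image of $A$, and hence is closed under $*$. Let $R$ be its preimage in $\mathcal B$. The ideal $\mathcal F$ is a directed union of matrix algebras, so $R$ is regular by \cite[Lemma 1.3]{Good}.
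\end{proof}

\begin{remark}
The ring $R$ is semiartinian, so Theorem \ref{thm:ring} conflicts with the assertion in \cite{Her} that semiartinian $*$-regular rings are unit-regular. As far as we know, Herrmann later withdrew that assertion and proposed a directly infinite example built from shift operators. We use none of this work, and we claim no priority for the bare existence of a directly infinite $*$-regular ring.
\end{remark}

\section{Lattices and Schreier graphs}\label{sec:schreier}

Let $F$ be the free group on $g_1,\dots,g_4$, and put $\Sigma=\{g_1^{\pm1},\dots,g_4^{\pm1}\}$. We will build a finite graph from a non-negative solution of the equations that balance its local types, a device familiar from \cite{Lei,Bowen}. In our situation there are infinitely many types, and the work lies in finding a finitely supported solution.

\begin{proposition}\label{prop:lattice}
Let $\Lambda$ be a $\Z F$-module which is torsion-free over $\Z$, and in which no nontrivial element of $F$ fixes a nonzero vector. Let $L\subseteq\Lambda$ be a finitely generated pure subgroup, and put $D_g=L\cap g^{-1}L$ for $g\in\Sigma$. Suppose that $L\otimes\RR$ has an inner product for which all the maps $g\colon D_g\to D_{g^{-1}}$ are isometric.

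Then, for $0\ne b\in L$, there are a finitely generated subgroup $H_0$ of infinite index in $F$ and an additive map $\iota\colon L\to\Z[F/H_0]$ such that $\iota(b)\neq0$ and $\iota(gv)=g\iota(v)$ for all $g\in\Sigma$ and $v\in D_g$.
\end{proposition}

\begin{proof}
Regard the duals $L^*$ and $D_g^*$ as lattices in $L\otimes\RR$ and $D_g\otimes\RR$. Restriction $r_g\colon L^*\to D_g^*$ is then the orthogonal projection, and it is onto because $D_g$ is pure. The isometry $g$ carries $D_g^*$ onto $D_{g^{-1}}^*$.

Let $\mathcal V$ be the real vector space generated by symbols $[g,\phi]$, for $g\in\Sigma$ and $\phi\in D_g^*$, with the relations $[g,\phi]=-[g^{-1},g\phi]$. Give it the $\ell^1$-norm. For a finitely supported function $\mu\colon L^*\to\RR$, put
$$\partial\mu=\sum_{f\in L^*}\sum_{g\in\Sigma}\mu(f)\,[g,r_gf].$$

\emph{Step 1: contraction.} For a reduced word $a_m\cdots a_1$ in $\Sigma$, consider the pure subgroup of those $v\in L$ such that $a_i\cdots a_1v\in L$ for all $i$. We claim that there is an $m$ for which all these subgroups are zero. Otherwise K\"onig's lemma gives an infinite reduced word along which they are nonzero. A descending chain of pure subgroups of $L$ stabilizes, so some $v\ne0$ has all its iterates in $L$. These iterates have the same length, so two of them coincide. This contradicts the hypothesis on $\Lambda$.

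Put $T_g=g\,r_g$, an operator of norm at most $1$ on $L\otimes\RR$. The vectors whose length is preserved by $T_{a_m}\cdots T_{a_1}$ form the real span of the subgroup just considered. Hence there is $\rho<1$ such that $\|T_{a_m}\cdots T_{a_1}\|\le\rho$ for all reduced words of length $m$.

\emph{Step 2: reduction to a finite-dimensional space.} There is a constant $C$ such that, for each $[g,\phi]$, we can choose $f\in L^*$ with $r_{g^{-1}}f=g\phi$ and $|f-g\phi|\le C$. Then
$$[g,\phi]+\partial\delta_f=\sum_{a\in\Sigma\setminus\{g^{-1}\}}[a,r_af].$$
Apply the same operation to each of the seven new symbols, and continue. After $n$ rounds we have $7^n$ symbols $[a,\psi]$. By Step 1, each satisfies
$$|\psi|\le\rho^{\lfloor n/m\rfloor}|\phi|+C',\qquad C':=Cm/(1-\rho).$$
Let $\mathcal V_0$ be the finite-dimensional span of the symbols with $|\psi|\le C'+1$. Taking $n=O(\log(2+|\phi|))$, we obtain a finitely supported $\nu_{g,\phi}\ge0$ such that
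\begin{equation}\label{eq:reduce}
[g,\phi]+\partial\nu_{g,\phi}\in\mathcal V_0,\qquad \|[g,\phi]+\partial\nu_{g,\phi}\|\le(2+|\phi|)^{\beta},
\end{equation}
where $\beta$ is a constant.

\emph{Step 3: an approximate solution.} Let $d$ and $d_g$ be the ranks of $L$ and $D_g$. For large $N$ put
$$\gamma_N(f)=\covol(L^*)\,N^{-d}e^{-\pi|f|^2/N^2}\qquad(f\in L^*).$$
The fibres of $r_g$ are cosets of a lattice of covolume $\covol(L^*)/\covol(D_g^*)$. By Poisson summation there is $\varepsilon>0$ such that, uniformly in $\phi$,
$$\sum_{r_gf=\phi}\gamma_N(f)=\covol(D_g^*)\,N^{-d_g}e^{-\pi|\phi|^2/N^2}\bigl(1+O(e^{-\varepsilon N^2})\bigr).$$
The main terms for $(g,\phi)$ and $(g^{-1},g\phi)$ are equal. Let $\mu_N$ be the restriction of $\gamma_N$ to $|f|\le N^2$. Using the relations of $\mathcal V$ to adjust signs, and decreasing $\varepsilon$, we can write $\partial\mu_N$ as a finite sum $\sum c_{g,\phi}[g,\phi]$ with
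$$c_{g,\phi}\ge0,\qquad \sum c_{g,\phi}(2+|\phi|)^\beta=O(e^{-\varepsilon N^2}).$$

\emph{Step 4: an exact solution.} Put $\mu'_N=\mu_N+\sum c_{g,\phi}\nu_{g,\phi}$. By \eqref{eq:reduce}, $\partial\mu'_N$ lies in $\mathcal V_0\cap\operatorname{im}\partial$ and has norm $O(e^{-\varepsilon N^2})$. Fix a linear right inverse $\theta$ of $\partial$ on this finite-dimensional space. The values of $\theta$ are supported in a fixed finite set, and on any fixed finite set $\mu_N$ is at least a constant times $N^{-d}$.

So, for large $N$, the function $\mu=\mu'_N-\theta(\partial\mu'_N)$ is non-negative, satisfies $\partial\mu=0$, and is positive on any finite set given in advance. The equations $\partial\mu=0$ have integer coefficients. Hence there is a non-negative integer solution with the same support, which we again call $\mu$.

\emph{Step 5: the graph.} By Step 1, there is a reduced word $\gamma=a_l\cdots a_1$ with $\gamma b\notin L$. Since $L$ is pure, there is a $\Q$-linear functional $\varphi$ on $\Lambda\otimes\Q$ with $\varphi(b)\neq0$ and $\varphi(\gamma^{-1}L)=0$. After scaling $\varphi$, the functionals
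$$f_i=\varphi\circ(a_i\cdots a_1)^{-1}|_L\qquad(0\le i\le l)$$
belong to $L^*$. They satisfy $f_0(b)\ne0$, $f_l=0$ and $a_ir_{a_i}f_{i-1}=r_{a_i^{-1}}f_i$.

Choose $\mu$ as in Step 4 with all $\mu(f_i)>l$. Let $\Omega$ be a finite set with a map $p\mapsto f_p\in L^*$ whose fibres have cardinalities $\mu(f)$. The equation $\partial\mu=0$ says that the generators of $F$ can be made to permute $\Omega$ so that
\begin{equation}\label{eq:bond}
f_{gp}(gv)=f_p(v)\qquad(g\in\Sigma,\ v\in D_g).
\end{equation}
Moreover, we may prescribe $a_ip_{i-1}=p_i$ for distinct points $p_0,\dots,p_l$ with $f_{p_i}=f_i$.

Delete $p_l$ from the Schreier graph of $\Omega$, and let $Y$ be the component of $p_0$. Let $H_0\le F$ be the fundamental group of $Y$ at $p_0$. The vertex $p_{l-1}$ has lost an edge, so the Schreier graph of $F/H_0$ is $Y$ with at least one infinite tree attached. Put $f_p=0$ outside $Y$. Then \eqref{eq:bond} holds on all of $F/H_0$, because $f_{p_l}=0$. The map $\iota(v)=\sum_pf_p(v)\,p$ has the required properties.
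\end{proof}

We now put the ring of Theorem \ref{thm:ring} in a position where Proposition \ref{prop:lattice} applies. The passage to finite dimensions is by compression, as in the work of Tyukavkin and Micol described in \cite{HS}.

\begin{theorem}\label{thm:free}
There are an inner product space $\cE$ over an ordered field, a $*$-regular ring $\mathcal S$ of adjointable operators on $\cE$, an action of $F$ on $\cE$ by orthogonal elements of $\mathcal S$, and a term $\xi$ in four variables with rational scalars, such that:
\begin{enumerate}[\rm(a)]
\item The operator $\xi(g_1,\dots,g_4)$ is surjective but not injective.
\item Let $U\subseteq\cE$ be a finite-dimensional $\Q$-subspace and $0\ne b\in U$. Then there are a finitely generated subgroup $H_0$ of infinite index in $F$ and a $\Q$-linear map $\iota\colon U\to\Q[F/H_0]$ such that $\iota(b)\ne0$, and $\iota(gv)=g\iota(v)$ whenever $g\in\Sigma$ and $v,gv\in U$.
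\end{enumerate}
\end{theorem}

\begin{proof}
Let $k=\Q(\delta,\eta)$, ordered so that $\delta$ is a transcendental real number and $\eta$ is a positive infinitesimal over $\Q(\delta)$. Take $E$, $R$ and $x$ from Theorem \ref{thm:ring}. The operator $1+x^*x$ is self-adjoint and injective, hence invertible in $R$. Replacing $x$ by $x(1+x^*x)^{-1}$, we may assume that $x$ does not increase lengths.

Let $\HH$ be the Hamilton quaternions over $k$, acting on themselves by left multiplication. Put $\cE=\HH\otimes_kE$ and $\mathcal S=M_4(R)$. For skew-adjoint $\Theta$, let $c(\Theta)=(1+\Theta)(1-\Theta)^{-1}$. This operator is orthogonal, and $\Theta=(c(\Theta)-1)(c(\Theta)+1)^{-1}$. Let $a_1,\dots,a_4$ be the quaternions $\pm\mathbf i\pm\mathbf j+\mathbf k$, and put
$$q_j=c(\delta a_j),\qquad \Theta=1\otimes(x-x^*)+\mathbf i\otimes(x+x^*).$$
We let $g_j$ act as $q_j$ for $j\le3$, and $g_4$ as $q_4\,c(\eta\Theta)$.

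(a) Consider the $*$-regular closure of the image of $\Q F$. It contains $\delta a_1,\delta a_2,\delta a_3$, and hence $\delta\mathbf i,\delta\mathbf j,\delta\mathbf k$. So it contains $\delta=(\delta\mathbf i)(\delta\mathbf j)(\delta\mathbf k)^{-1}$, and then $\mathbf i$, $\mathbf j$, $q_4$ and $\eta\Theta$. From $\eta\Theta\pm\mathbf j\,\eta\Theta\,\mathbf j^{-1}$ we recover $1\otimes\eta x$. Let $\xi$ be a term with this value.

(b) We first recall why $q_1,\dots,q_4$ generate a free group. We have $q_j^{\pm1}=(1\pm\delta a_j)^2/(1+3\delta^2)$. At $\delta=\sqrt{-1/3}$, the elements $e_a=(1+\delta a)/2$, for $a=\pm a_j$, are idempotents of rank one in $M_2(\CC)$. The trace of $e_ae_{a'}$ is $(3+\langle a,a'\rangle)/6$, which vanishes only if $a'=-a$. So a nontrivial reduced word $q$ in the $q_j$ has a pole at this value of $\delta$. Thus $1-q$ is nonzero, and therefore invertible, in the quaternions over $\Q(\delta)$.

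Choose a finite-dimensional $k$-subspace $W\subseteq E$ such that $\HH\otimes W$ contains $U$ and $(1-\eta\Theta)^{-1}U$. Let $x_W$ be the compression of $x$ to $W$. Using $x_W$ in place of $x$, we obtain an operator $\Theta_W$ and an orthogonal representation $\rho$ of $F$ on $\HH\otimes W$. For $v\in U$ we have $c(\eta\Theta_W)v=c(\eta\Theta)v$. Hence $\rho(g)v=gv$ whenever $g\in\Sigma$ and $v,gv\in U$.

Let $\nu$ be the $\eta$-adic valuation on $k$, with valuation ring $\mathcal O$. Choose an orthogonal basis of $W$ whose squared lengths $d_i$ satisfy $\nu(d_i)\in\{0,1\}$. Together with $1,\mathbf i,\mathbf j,\mathbf k$, it identifies $\HH\otimes W$ with some $k^N$. The entries of $x_W$ satisfy $x_{ij}^2d_i\le d_j$. So $2\nu(x_{ij})\ge-1$, that is, $x_{ij}\in\mathcal O$. The same holds for $x_W^*$. Therefore $\rho$ takes values in $GL_N(\mathcal O)$, and $\rho(g_j)\equiv q_j\otimes1$ modulo $\eta$. It follows that $1-\rho(\gamma)$ is invertible for all $\gamma\ne1$.

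Next we find an integral structure. Write $c(\pm\eta\Theta_W)=1+\eta P_\pm/Q$, where $Q$ and the entries of $P_\pm$ lie in $\Z[\delta,\eta]$, and $Q_0:=Q(\delta,0)\neq0$. Put $\zeta=\eta/Q_0$. Then $k=\Q(\delta,\zeta)$ and $Q\in Q_0(1+\zeta\,\Z[\delta,\zeta])$. So all the matrices $\rho(g)$, $g\in\Sigma$, have entries in $B=k\cap\Z[[\delta,\zeta]]$. Thus $\Lambda=B^N$ is a $\Z F$-module.

Multiplication by a nonzero element of $k$ commutes with $\rho$. So we may assume that $U$ consists of vectors with entries in $\Q[\delta,\zeta]$. Then $L=U\cap\Lambda$ is finitely generated, is pure in $\Lambda$, and spans $U$.

Finally, regard elements of $k$ as rational functions of two real variables. There is a small closed box in $\RR^2$ on which the $d_i$ are defined and positive and the vectors of $L$ have no poles. Integrating the $k$-valued inner product over this box gives a real inner product on $L\otimes\RR$, and each $\rho(g)$ is isometric on $D_g$. Now apply Proposition \ref{prop:lattice} to a multiple of $b$, and extend $\iota$ linearly.
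\end{proof}

\section{Quotients of virtually special groups}\label{sec:groups}

Let $\mathcal C$ be the class of non-elementary hyperbolic groups having a finite index subgroup which is the fundamental group of a compact special cube complex. It contains the free group of rank two. Groups in $\mathcal C$ are residually finite, and their quasiconvex subgroups are separable \cite{HW}. The first lemma is a version of an argument of Lubotzky \cite{Lub}.

\begin{lemma}\label{lem:large}
Each $\Gamma\in\mathcal C$ has a finite index subgroup $N$ with an epimorphism $\phi\colon N\to F'$, where $F'$ is free of finite rank at least $4$, such that the following holds. Every finitely generated subgroup $H\le N$ lies in a quasiconvex subgroup $H_1\le N$ with $\phi(H_1)=\phi(H)$.
\end{lemma}

\begin{proof}
Let $N_0\le\Gamma$ be a finite index subgroup which is the fundamental group of a compact special cube complex. Each hyperplane gives an action of $N_0$ on a dual tree, without inversions and with quasiconvex edge stabilizers. The combinatorial distance in the universal cover is the sum of the distances in these trees, so one of the actions has no fixed point. Let $T$ be its minimal subtree.

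Recall that the vertex groups of a splitting of a hyperbolic group over quasiconvex subgroups are quasiconvex \cite[Proposition 1.2]{Bowd}. So all vertex and edge stabilizers are separable. The tree $T$ is not a line. Otherwise an edge stabilizer would be normal, quasiconvex and of infinite index, hence finite, and $N_0$ would be elementary. So all vertices of $T$ have valence at least $2$, and infinitely many have valence at least $3$.

By separability, there is a finite index normal subgroup $N\le N_0$ such that all vertices of $N\backslash T$ have valence at least $2$, and at least six have valence at least $3$. Then $F'=\pi_1(N\backslash T)$ has rank at least $4$. Let $\phi\colon N\to F'$ be the canonical map.

The graph of groups of $\phi^{-1}(\phi(H))$ has as underlying graph the cover of $N\backslash T$ associated with $\phi(H)$. Since $H$ is finitely generated, it lies in the fundamental group $H_1$ of a finite connected subgraph of groups, and $\phi(H_1)=\phi(H)$. By M.~Hall's theorem \cite{Sta}, this subgraph embeds in a finite cover of $N\backslash T$. Collapsing it shows that $H_1$ is a vertex group in a splitting of a finite index subgroup of $N$ over quasiconvex subgroups. So $H_1$ is quasiconvex.
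\end{proof}

We now recall some results on Dehn filling. Let $\Gamma$ be hyperbolic, and let $\mathcal P$ be a finite almost malnormal family of quasiconvex subgroups, so that $\Gamma$ is hyperbolic relative to $\mathcal P$. A \emph{filling} is the quotient $\pi\colon\Gamma\to\overline\Gamma$ by the normal closure of subgroups $N_P\trianglelefteq P$, for $P\in\mathcal P$. A property holds for \emph{long} fillings if it holds whenever the $N_P$ avoid a certain finite set of nontrivial elements.

The \emph{height} of $H\le\Gamma$ is the largest $n$ for which there are distinct cosets $\gamma_1H,\dots,\gamma_nH$ with $\bigcap\gamma_iH\gamma_i^{-1}$ infinite. Finite subgroups have height $0$, and quasiconvex subgroups have finite height.

\begin{enumerate}
\item[(F1)] (Osin \cite{Os2}.) Long fillings are injective on any given finite set. The groups $P/N_P$ embed in $\overline\Gamma$, and $\overline\Gamma$ is hyperbolic relative to them.
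\item[(F2)] (Agol, Groves and Manning \cite[Appendix]{Agol}.) Let $H$ be quasiconvex of height $n\ge1$, and let $Z\subseteq\Gamma\setminus H$ be finite. There is a family $\mathcal P$ as above, each member of which is virtually contained in a conjugate of $H$, and there are finite index subgroups $P^\circ\le P$, with the following property. For long fillings with $N_P\le P^\circ$ of finite index, $\overline\Gamma$ is hyperbolic, $\pi(H)$ is quasiconvex of height less than $n$, and $\pi(Z)\cap\pi(H)=\emptyset$.
\item[(F3)] (Wise's malnormal special quotient theorem \cite{Wise,AGM}.) If $\Gamma\in\mathcal C$, there are finite index subgroups $\dot P\le P$ such that $\overline\Gamma$ is hyperbolic and virtually compact special whenever each $N_P\le\dot P$ has finite index.
\end{enumerate}

In (F2), $\mathcal P$ is the peripheral structure induced by the malnormal core of $H$, and the condition $N_P\le P^\circ$ ensures that the filling is an $H$-filling.

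\begin{lemma}\label{lem:fill}
Let $\Gamma\in\mathcal C$, let $H$ be a quasiconvex subgroup of infinite index, and let $Z\subseteq\Gamma$ be finite. Then there is an epimorphism $\pi\colon\Gamma\to\overline\Gamma\in\mathcal C$ such that $\pi(H)$ is finite, $\pi$ is injective on $Z$, and $\pi(Z\setminus H)\cap\pi(H)=\emptyset$.
\end{lemma}

\begin{proof}
We use induction on the height $n$ of $H$. If $n=0$ there is nothing to prove. Otherwise, enlarge $Z$ so that it contains $\gamma_i^{-1}\gamma_j$ for $n$ distinct cosets $\gamma_1H,\dots,\gamma_nH$. Take $\mathcal P$ from (F2). Its members are residually finite, so there are arbitrarily long fillings to which (F1), (F2) and (F3) all apply.

We check that $\overline\Gamma$ is non-elementary for long fillings. The members of $\mathcal P$ have infinite index. By \cite{Os1}, we can add two infinite maximal elementary subgroups to $\mathcal P$ and keep relative hyperbolicity. Apply (F1) to the larger family, with trivial kernels in the two new members. Then $\overline\Gamma$ has two infinite subgroups with finite intersection, so it is not elementary. Thus $\overline\Gamma\in\mathcal C$.

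If $\pi(H)$ had finite index in $\overline\Gamma$, its height would equal its index, which is at least $n$. This contradicts (F2). So the induction hypothesis applies to $\overline\Gamma$, $\pi(H)$ and $\pi(Z)$.
\end{proof}

\section{The ring $\cR_{K[G]}$}\label{sec:closure}

Let $\Gamma_0$ be the free group on $s_1,s_2$, and put $S=\{s_1^{\pm1},s_2^{\pm1}\}$. Let
$$I=\{0\}\sqcup S\sqcup(\{1,2,3,4\}\times S),$$
a set with $21$ elements. From now on the symbols are the elements $s\in S$, with $s^*=s^{-1}$, self-adjoint symbols $e_i$ for $i\in I$, and the scalars $\lambda\in\Qcm$, with $\lambda^*=\bar\lambda$. The $e_i$ will be lamp projections in a wreath product. The use of lamps to mark finite configurations follows \cite{Aus,Gra}.

With $\xi$ as in Theorem \ref{thm:free}, define the terms
\begin{gather*}
T=\sum_{s\in S}s\,e_s,\qquad P=e_0(1-T)^\dagger,\qquad u_j=P\Bigl(\sum_{s\in S}s\,e_{j,s}\Bigr)P^*+1-e_0,\\
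z=e_0\,\xi(u_1,\dots,u_4)\,e_0+1-e_0.
\end{gather*}
Enumerate all terms as $w_1,w_2,\dots$. By Lemma \ref{lem:system}, there is a linear system $\Phi_n$, with a distinguished unknown $b$, which expresses
\begin{equation}\label{eq:Phi}
zb=0,\qquad(1-zz^\dagger)w_ib=0\quad(1\le i\le n).
\end{equation}

\begin{definition}
Let $\Omega$ be a $\Gamma_0$-set. A \emph{finite solution} of $\Phi_n$ on $\Omega$ consists of a finite set $Y\subseteq\Omega$, subsets $Y_i\subseteq Y$ for $i\in I$, and a solution of $\Phi_n$ with $b\ne0$ by elements of $\Qcm[\Omega]$ supported in $Y$. Here $s$ acts by its permutation of $\Omega$, and $e_i$ by multiplication with the characteristic function of $Y_i$.
\end{definition}

\begin{lemma}\label{lem:transfer}
Suppose that $\Phi_n$ has a finite solution on $\Omega$, supported in $Y$. Let $Y'$ be a finite subset of a $\Gamma_0$-set $\Omega'$. Let $\theta\colon Y'\to Y$ be a surjection such that $sp\in Y'$ and $\theta(sp)=s\theta(p)$ whenever $p\in Y'$, $s\in S$ and $s\theta(p)\in Y$. Then $\Phi_n$ has a finite solution on $\Omega'$, supported in $Y'$.
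\end{lemma}

\begin{proof}
Pull back the sets $Y_i$ and the functions along $\theta$, and extend the functions by zero. Only the equations $v'=sv$ need checking. If $v(\theta(p))\ne0$, then $s\theta(p)\in Y$, so $sp\in Y'$ and $v'(\theta(sp))=v(\theta(p))$. The same argument applies to $v=s^{-1}v'$.
\end{proof}

In particular, a finite solution can be pushed forward along an equivariant map which is injective on $Y$. It can also be pulled back along an equivariant surjection with finite fibres.

\begin{proposition}\label{prop:step}
Let $\Gamma\in\mathcal C$ be a quotient of $\Gamma_0$, let $Z\subseteq\Gamma$ be finite, and let $n\ge1$. Then there is an epimorphism $\Gamma\to\overline\Gamma\in\mathcal C$, injective on $Z$, such that $\Phi_n$ has a finite solution on $\overline\Gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: the markings.} Take $\phi\colon N\to F'$ from Lemma \ref{lem:large}. Choose a spanning tree of the Schreier graph of $\Gamma/N$, rooted at the coset $N$. For $p\in\Gamma/N$, let $\gamma_p\in\Gamma$ be the element read along the tree from $p$ to the root. The elements $\gamma_{sp}s\gamma_p^{-1}$ generate $N$. So we can choose four of them,
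$$n_j=\gamma_{t_jp_j}\,t_j\,\gamma_{p_j}^{-1}\qquad(t_j\in S,\ 1\le j\le4),$$
whose images in $H_1(F';\Q)$ are linearly independent. The $\phi(n_j)$ freely generate a subgroup of $F'$. By Hall's theorem, it is a free factor of a finite index subgroup $F_1\le F'$. Hence there is an epimorphism $r\colon F_1\to F$ with $r(\phi(n_j))=g_j$. Put $N_1=\phi^{-1}(F_1)$ and $\psi=r\phi\colon N_1\to F$.

The cosets $\tilde p=\gamma_p^{-1}N_1$ form a copy of the tree in $\Gamma/N_1$, with root $N_1$. Define subsets of $\Gamma/N_1$ as follows. The subset with index $0$ consists of the root. The subset with index $s$ consists of the non-root vertices of this tree whose edge towards the root has label $s$. The subset with index $(j,s)$ is $\{\tilde p_j\}$ if $s=t_j$, and is empty otherwise.

\emph{Step 2: a solution in an induced module.} Let $N_1$ act on $\cE$ through $\psi$. The induced module $\widetilde\cE=\Q\Gamma\otimes_{\Q N_1}\cE$ is an orthogonal sum of copies of $\cE$ indexed by $\Gamma/N_1$. Let $e_i$ be the projection onto the summands in the subset with index $i$. The symbols $s$ and $e_i$ then act as matrices over $\mathcal S$.

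The operator $T$ moves the summands on the tree one step towards the root, and it kills the root summand and those off the tree. So $T$ is nilpotent, and $P$ acts as $\gamma_p$ on the summand at $\tilde p$. Hence $u_j$ acts as $\psi(n_j)=g_j$ on the root summand, and as the identity on the others. By Theorem \ref{thm:free}(a), $z$ is surjective on $\widetilde\cE$ and kills a vector $b\neq0$ in the root summand.

The scalars in $\Phi_n$ and in $w_1,\dots,w_n$ lie in a totally real or CM number field $K_0$. The form $\operatorname{Tr}(\alpha\bar\beta)$ on $K_0$ is positive definite, and multiplication by $\lambda$ has adjoint $\bar\lambda$. So these symbols are interpreted in a matrix ring over $\mathcal S$, acting by adjointable operators on $K_0\otimes_\Q\widetilde\cE$. This ring is $*$-regular, and $zz^\dagger=1$ in it. Therefore $1\otimes b$ satisfies \eqref{eq:Phi}, and it extends to a solution of $\Phi_n$.

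\emph{Step 3: a finite solution on a coset space.} Write this solution in components, using a $\Q$-basis of $K_0$ and a transversal for $N_1$. Each equation of $\Phi_n$ becomes a finite set of $\Q$-linear relations and of relations $v'=\gamma v$, with $\gamma\in F$, between vectors of $\cE$. Spell each such $\gamma$ in the letters of $\Sigma$. Let $U$ be the $\Q$-span of all the components and all the intermediate vectors.

The map $\iota$ of Theorem \ref{thm:free}(b) preserves all these relations and does not kill $b$. Put $J=\psi^{-1}(H_0)$. We obtain a solution in
$$K_0\otimes_\Q\bigl(\Q\Gamma\otimes_{\Q N_1}\Q[F/H_0]\bigr)=K_0[\Gamma/J],$$
with the markings pulled back from $\Gamma/N_1$. Thus $\Phi_n$ has a finite solution on $\Gamma/J$, supported in a finite set $Y$. Note that $J$ has infinite index in $\Gamma$ and contains $\ker\phi$.

\emph{Step 4: a finite solution on a quotient group.} For $p\in Y$, choose $\alpha_p\in\Gamma$ with $\alpha_pJ=p$. Let $H\le J$ be generated by the elements $\alpha_{sp}^{-1}s\alpha_p$, where $s\in S$ and $p,sp\in Y$. By Lemma \ref{lem:large}, there is a quasiconvex subgroup $H_1\supseteq H$ with $\phi(H_1)=\phi(H)$. Then $H_1\le J$, so $H_1$ has infinite index.

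Lemma \ref{lem:transfer}, applied to the map $\alpha_pH_1\mapsto p$, gives a finite solution on $\Gamma/H_1$. By Lemma \ref{lem:fill}, there is $\pi\colon\Gamma\to\overline\Gamma\in\mathcal C$, injective on $Z$, such that $\pi(H_1)$ is finite and the cosets $\pi(\alpha_p)\pi(H_1)$ are distinct. We push the solution forward to $\overline\Gamma/\pi(H_1)$, and then pull it back to $\overline\Gamma$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a $2$-generated group $\Gamma$ such that $G=(\Z/2)^{21}\wr\Gamma$ is sofic and has the following property. There are elements $z,z^\dagger\in\cR_{\Q[G]}$ such that, for every subfield $K\subseteq\Qcm$, the ideal of $\cR_{K[G]}$ generated by $1-zz^\dagger$ does not contain $1-z^\dagger z$. Consequently, $\cR_{K[G]}$ has a directly infinite factor ring and is not unit-regular.
\end{theorem}

\begin{proof}
Proposition \ref{prop:step} gives epimorphisms $\Gamma_0\to\Gamma_1\to\Gamma_2\to\cdots$ of groups in $\mathcal C$, and finite solutions of $\Phi_n$ on $\Gamma_n$. We choose each epimorphism to be injective on the images of the supports of the previous solutions. Let $\Gamma$ be the direct limit. By Lemma \ref{lem:transfer}, every $\Phi_n$ has a finite solution on $\Gamma$. The group $\Gamma$ is a limit of residually finite marked groups, so it is sofic. Hence $G$ is sofic \cite{HaSa}.

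Let $l_i$, for $i\in I$, be the generators of the copy of $(\Z/2)^{21}$ at the identity of $\Gamma$. Interpret $e_i$ as $(1+l_i)/2$, and the other symbols in the obvious way. This is an interpretation in $\cU(G)$. The values of the terms form $\cR_{\Qcm[G]}$, and the values of $z$ and $z^\dagger$ lie in $\cR_{\Q[G]}$.

Fix $n$ and a finite solution of $\Phi_n$ on $\Gamma$, with sets $Y$ and $Y_i$. For $\gamma\in Y$, put $e_{i,\gamma}=e_i$ if $\gamma\in Y_i$, and $e_{i,\gamma}=1-e_i$ otherwise. The product
$$\chi=\prod_{\gamma\in Y}\prod_{i\in I}\gamma^{-1}e_{i,\gamma}\gamma$$
is a nonzero projection in the group algebra of the base group. The elements $\gamma\chi$, for $\gamma\in Y$, are linearly independent. Moreover, $e_i\gamma\chi$ equals $\gamma\chi$ if $\gamma\in Y_i$, and is zero otherwise. So right multiplication by $\chi$ turns the finite solution into a solution of $\Phi_n$ in $\Qcm[G]\subseteq\cU(G)$, with $b\ne0$. By Lemma \ref{lem:system}, this element $b$ satisfies \eqref{eq:Phi} in $\cU(G)$.

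Suppose now that $1-z^\dagger z$ lies in the ideal of $\cR_{K[G]}$ generated by $1-zz^\dagger$. Then, for some $n$, we can write
$$1-z^\dagger z=\sum_{i=1}^nr_i(1-zz^\dagger)w_i\qquad(r_i\in\cU(G)).$$
Applying this to the element $b$ just found gives $b=(1-z^\dagger z)b=0$, a contradiction.

Modulo the ideal, we therefore have $zz^\dagger=1\ne z^\dagger z$. Factor rings of unit-regular rings are unit-regular, and hence directly finite \cite[Proposition 5.2]{Good}. So $\cR_{K[G]}$ is not unit-regular.
\end{proof}

\subsection{Remarks on the example}
The ring $\cR=\cR_{\Q[G]}$ is a subring of $\cU(G)$, so it is stably finite and has a faithful rank function. Put $p=1-z^\dagger z$ and $q=1-zz^\dagger$. Since $z^\dagger z\cR\cong z\cR$, we have
$$p\cR\oplus z\cR\cong\cR\cong q\cR\oplus z\cR,$$
and so $p$ and $q$ have the same von Neumann dimension. Nevertheless, Theorem \ref{thm:main} shows that $p\cR$ does not embed in any finite direct sum of copies of $q\cR$.

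The ring $\cR_{\CC[G]}$ is unit-regular by \cite{GM}. Thus unit-regularity of the $*$-regular closure depends on the coefficient field, even for sofic groups.

Our proof uses the positivity of the trace form in Step 2 of Proposition \ref{prop:step}, so it does not cover $K=\overline\Q$. It also needs finite subgroups of unbounded order, and it does not give a finitely presented example.

\end{document}
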